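# The Dynamical Exponent of the Strongly Disordered XXZ Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slow dynamics in disordered spin chains is commonly described by a dynamical exponent $z$. For the random-field XXZ chain with sufficiently large disorder $W$ we prove that $z\ge W^{(\ln\ln W)/50}$, so that $1/z$ vanishes to all orders in $1/W$. The bound holds up to infinite times and applies to operator spreading, transport, relaxation and entanglement growth. It requires no assumption on level statistics. Earlier unconditional arguments used segments free of resonances and give at most polynomial growth of $z$. We construct insulating segments that contain a positive density of resonant spots.

## I. Introduction

A random potential localizes a single particle in one dimension, and Basko, Aleiner and Altshuler argued that localization can survive interactions [2]. Numerical studies of the random-field XXZ chain later found slow dynamics even where the chain appears to thermalize [3–6]. Luitz and Bar Lev [1] collected these findings into a set of power laws governed by one exponent $z$, with $z=2$ for diffusion. The proposed explanation is a Griffiths effect, in which rare insulating segments act as bottlenecks [4]. Whether the slow dynamics persists asymptotically was left open in Ref. [1].

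Rigorous work has followed two routes. Imbrie derived many-body localization from an unproved assumption of limited level attraction [7]. De Roeck, Hannani and Huveneers [8] and Borgnia *et al.* [9] recently gave new proofs under this assumption, for chains whose couplings are also random. Ref. [9] removes the assumption for an Ising chain with heavy-tailed weak links. For the XXZ chain with nonrandom couplings, localization is known in fixed energy intervals at the bottom of the spectrum [10].

The second route is unconditional. De Roeck, Giacomin, Huveneers and Prośniak proved that a segment of length $L$ is fully localized with probability at least $\exp(-W^{-c}L)$, for some $c>0$ [11]. They deduced that the heat current decays as a power of the length, with an exponent proportional to $\ln W$. Longer segments in their argument would raise this to about $W^c\ln W$. Their construction, examined numerically in Ref. [12], excludes all resonances. Since neighboring spins resonate with probability of order $1/W$, it cannot give $c>1$.

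Here we keep the resonances and obtain
$$z\ge W^{\frac1{50}\ln\ln W}.\tag{1}$$
We define the models in Sec. II. In Sec. III we state a theorem on insulating segments and derive the dynamical bounds from it. The theorem is proved in Secs. IV and V and the Appendix. Section VI discusses what remains open.

## II. Models

We consider the XXZ chain
$$H=\sum_i\left(S^x_iS^x_{i+1}+S^y_iS^y_{i+1}+J_zS^z_iS^z_{i+1}\right)+W\sum_ih_iS^z_i,\tag{2}$$
where $J_z\in\mathbb R$ is fixed and the $h_i$ are independent and uniform in $[-1,1]$. Up to a factor $W/2$, it is a special case of
$$H=H_0+\gamma\sum_{i=1}^{L-1}T_i,\qquad H_0=\sum_{i=1}^Lh_iZ_i,\tag{3}$$
with $Z_i=2S^z_i$ and $\gamma=(1+|J_z|/2)/W$. In (3), $T_i$ is any nonrandom Hermitian operator on sites $i,i+1$ with $\|T_i\|\le1$.

"Diagonal" refers to the basis of configurations $\sigma\in\{\pm1\}^L$. We write $\mathbb E$ for the disorder average and $\langle\cdot\rangle$ for the normalized trace. The letters $I,J,K$ denote intervals of sites.

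## III. Dynamical Properties and Transport

Call the chain (3) *insulating* if there is a unitary $U$ such that, for every site $i$ and every operator $O$ on that site,
$$U^\dagger HU=\sum_ID_I,\qquad U^\dagger OU=\sum_{I\ni i}O_I,$$
$$\sum_{I\ni i}e^{|I|}\|D_I\|\le\gamma^{-1},\qquad\sum_{I\ni i}e^{|I|}\|O_I\|\le\gamma^{-1}\|O\|.\tag{4}$$
Here $D_I$ and $O_I$ act on $I$, and $D_I$ is real and diagonal.

**Theorem 1.** *There is an absolute constant $\gamma_0>0$ such that, for $\gamma\le\gamma_0$ and every $L$, the chain (3) is insulating with probability at least $e^{-\epsilon L}$, where*
$$\epsilon=\gamma^{\frac1{40}\ln\ln(1/\gamma)}.$$

In this section we apply Theorem 1 to (2). Put $z=W^{(\ln\ln W)/50}$ and $\zeta=4z$. Take $W$ so large that $\gamma\le\gamma_0$, $z>2$ and $\epsilon\zeta\le1/24$. Constants $C$ in this section depend only on $W$ and $J_z$. Related bottleneck arguments appear in Refs. [11,13].

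### A. Operator spreading

Consider a finite chain, possibly with finite-dimensional baths coupled to its end sites. Suppose an interior segment $\Sigma$ of $3\ell$ sites is insulating when isolated. Conjugate the full Hamiltonian by the unitary $U$ of $\Sigma$. Expand the Hamiltonian of $\Sigma$ and its two boundary bonds by (4), taking Hermitian parts, and collect the terms with $|I|>\ell$ in a remainder $E$. This gives
$$U^\dagger HU=H_-+H_++E,\qquad\|E\|\le C\ell e^{-\ell}.\tag{5}$$
The operator $H_-$ contains everything left of $\Sigma$, the truncated left bond, and the retained $D_I$ that meet the first third of $\Sigma$. All other retained terms form $H_+$. The two overlap only in the middle third, where both are diagonal, so they commute. The remainder acts on $\Sigma$ and its two neighbors.

Let $A$ act to the left of $\Sigma$ and $B$ to the right. Both commute with $U$, and $A$ evolved by $H_-+H_+$ commutes with $B$. By Duhamel's formula, $\|[A(t),B]\|\le4|t|\,\|E\|\,\|A\|\,\|B\|$.

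Now let $X$ be an interior interval of $r\ge2$ sites, and set $\ell=\lceil2\zeta\ln r\rceil$. It contains $\lfloor r/3\ell\rfloor$ disjoint segments. They are independently insulating, each with probability at least $e^{-3\epsilon\ell}\ge r^{-1/4}/2$. All of them fail with probability at most $Ce^{-\sqrt r}$.

Put $\Gamma_X=Cr^{-\zeta}$ if one of these segments is insulating, and $\Gamma_X=C$ otherwise. For any $A$ and $B$ on opposite sides of $X$,
$$\|[A(t),B]\|\le\Gamma_X|t|\,\|A\|\,\|B\|,\qquad\mathbb E\,\Gamma_X\le Cr^{-\zeta}.\tag{6}$$
When no segment is insulating, this follows by removing one bond. The bounds are uniform in the length and pass to the infinite chain.

### B. Mean-square displacement and ac conductivity

For the infinite chain at infinite temperature let
$$G_r(t)=\mathbb E\langle S^z_r(t)S^z_0\rangle,\qquad x^2(t)=\sum_rr^2G_r(t).$$
Since $\langle AS_0^z\rangle=-\mathrm i\langle[A,S_0^x]S_0^y\rangle$, Eq. (6) gives $|G_r(t)|\le C\min(1,t|r|^{-\zeta})$ for $t\ge1$. Summing,
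$$x^2(t)\le Ct^{3/\zeta}.\tag{7}$$

Let $j_i$ be the spin current, with $\dot S^z_i=j_{i-1}-j_i$. The infinite-temperature limit of $T\sigma(\omega)\,d\omega$ is proportional to the positive measure $\mathcal D$ defined by $\sum_r\mathbb E\langle j_r(t)j_0\rangle=\int e^{\mathrm i\omega t}\mathcal D(d\omega)$. The continuity equation gives (see the appendix of Ref. [1])
$$x^2(t)=\int\frac{2(1-\cos\omega t)}{\omega^2}\,\mathcal D(d\omega).$$
For $0<\Omega\le1$, therefore,
$$\mathcal D([-\Omega,\Omega])\le2\Omega^2x^2(1/\Omega)\le C\Omega^{2-3/\zeta}.\tag{8}$$

### C. Transferred magnetization and stationary current

Let $\Phi_i(t)=\int_0^tj_i(t')\,dt'$. Then $\Phi_0-\Phi_{2R}$ is the change in the magnetization of $2R$ sites, so its norm is at most $2R$.

Let $\mathsf T_>$ and $\mathsf T_\le$ be the normalized partial traces over the two sides of the bond $(R,R+1)$. Each is an average over unitary conjugations, so (6) gives
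$$\|\Phi_0-\mathsf T_>\Phi_0\|\le Ct^2\Gamma_{[2,R]},\qquad\|\Phi_{2R}-\mathsf T_\le\Phi_{2R}\|\le Ct^2\Gamma_{[R+1,2R-1]}.$$
The current is traceless, so $\mathsf T_>\mathsf T_\le\Phi_{2R}=0$. Applying $\mathsf T_>$ to $\Phi_0-\Phi_{2R}$ yields
$$\|\Phi_0(t)\|\le2R+Ct^2\left(\Gamma_{[2,R]}+\Gamma_{[R+1,2R-1]}\right).\tag{9}$$
In the infinite chain, with $R$ of order $t^{2/\zeta}$, this gives
$$\mathbb E\|\Phi_0(t)\|\le Ct^{2/\zeta}.\tag{10}$$
This covers every initial state, including a domain wall.

For $L$ sites between baths, define the maximal stationary current through the middle bond as $j(L)=\limsup_{\tau\to\infty}\sup_{\rm baths}\|\Phi(\tau)\|/\tau$. The norm $\|\Phi(\tau)\|$ is subadditive in $\tau$. Using (9) with $R=\lfloor L/5\rfloor$ and $t=L^{\zeta/2}$,
$$\mathbb E\,j(L)\le CL^{1-\zeta/2}.\tag{11}$$
The same proof applies to the energy current, which is also local and traceless.

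### D. Autocorrelation function

Write $\bar A=t^{-1}\int_0^tA(t')\,dt'$ and $\|A\|_{\rm HS}^2=\langle A^\dagger A\rangle$. The time-averaged autocorrelation is
$$\bar G_0(t)=t^{-2}\int_0^t\!\!\int_0^tG_0(t_1-t_2)\,dt_1dt_2=\mathbb E\|\bar S_0^z\|_{\rm HS}^2.$$
The operator $M_R=\sum_{i=1}^RS_i^z$ has $\|M_R\|_{\rm HS}=\sqrt R/2$. By (10) and the triangle inequality,
$$\tfrac12\sqrt R-Ct^{2/\zeta}\le\mathbb E\|\bar M_R\|_{\rm HS}\le R\,\bar G_0(t)^{1/2}.$$
Taking $R$ to be a large multiple of $t^{4/\zeta}$ gives
$$\bar G_0(t)\ge C^{-1}t^{-4/\zeta}.\tag{12}$$

### E. Entanglement entropy growth

We use the small incremental entangling theorem [14]. If two parties interact through a term $E$ that involves a subsystem of dimension $d$ on one side, their entanglement entropy changes at rate at most $c\|E\|\ln d$. The constant $c$ is universal, and ancillas and one-sided Hamiltonians are allowed.

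Let $S(t)$ be the entropy across the bond $(0,1)$ of a finite isolated chain in a pure state. Suppose $X=[1,R]$ contains an insulating segment $\Sigma$ as in Sec. III A. Apply $U^\dagger$, followed by the isometry $\mathcal V$ that copies the configuration of the middle third of $\Sigma$ to an ancilla. The resulting state evolves under
$$H_-+\tilde H_++\mathcal VE\mathcal V^\dagger,$$
where $\tilde H_+$ reads the copy instead of the original.

Give the left party all original sites up to the end of the middle third. Only $\mathcal VE\mathcal V^\dagger$ couples it to the rest, so its entropy changes at rate at most $C\ell^2e^{-\ell}\le CR^{-\zeta}$. Both this entropy and $S(t)$ lie within $R\ln2$ of the entropy of the sites left of $\Sigma$. Hence
$$|S(t)-S(0)|\le3R+C\Gamma_Xt.\tag{13}$$
If no segment is insulating, the theorem of Ref. [14] gives (13) directly. If the chain ends within $X$, the bound is trivial. We choose $R$ of order $t^{1/\zeta}$.

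### F. Summary

Since $\zeta=4z$, these estimates give the precise form of (1).

**Theorem 2.** *For every $J_z$ there is $W_0$ with the following property. For $W\ge W_0$ and $z=W^{(\ln\ln W)/50}$, the chain (2) obeys the light cone (6). Moreover, for all $t\ge1$, $0<\Omega\le1$ and $L\ge2$,*
$$
\begin{aligned}
x^2(t)&\le Ct^{2/z},&\mathcal D([-\Omega,\Omega])&\le C\Omega^{2-2/z},\\
\mathbb E\|\Phi_0(t)\|&\le Ct^{1/z},&\mathbb E\,j(L)&\le CL^{-(z-1)},\\
\bar G_0(t)&\ge C^{-1}t^{-1/z},\qquad&\mathbb E\sup_\psi|S(t)-S(0)|&\le Ct^{1/z}.
\end{aligned}
$$
*The supremum runs over all pure initial states, and $C$ depends only on $W$ and $J_z$.*

## IV. Renormalization Method

We now turn to Theorem 1. From here on, constants $C$ are absolute.

As in Refs. [7,11], we iterate small rotations. We reveal the fields to increasing precision, and at each step leave the nearly resonant entries in the perturbation, as in similarity renormalization [15]. The next digits of the fields make most of these entries nonresonant. We measure this gain with fractional powers of matrix elements, a device that goes back to Ref. [16].

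We use the Lovász local lemma [17] in the following form. Suppose $L$ events have probability at most $q$ each, and each is jointly independent of all but $d\ge1$ others. If $4qd\le1$, then none occurs with probability at least $(1-2q)^L$.

### A. Norms and rotations

Fix $s=10^{-4}$. An *expansion* $X$ on a complex polydisc of fields is a family of matrices $X_I$, one on each interval, representing the operator $\sum_IX_I$. The entries of $X_I$ are bounded holomorphic functions of the fields in $I$ only. Hermiticity is understood termwise, at real fields. With $d(I)=|I|-1$, define
$$|X_I|_s=\sum_{\sigma,\sigma'}\sup_h|\langle\sigma'|X_I|\sigma\rangle|^s,\qquad\|X\|_\kappa=\max_i\sum_{I\ni i}e^{\kappa d(I)}|X_I|_s.$$
Both obey the triangle inequality. A product of two matrix units is zero or a matrix unit on the union of their supports. Hence $|X_IY_J|_s\le|X_I|_s|Y_J|_s$. For $0<\mu\le1$ we also have
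$$\sum_{K\ni i}|K|e^{-\mu d(K)/2}\le C\mu^{-3}.\tag{14}$$

**Lemma 3.** *Let $\kappa\ge1$ and $0<\mu\le1$. Let $A$ be anti-Hermitian with $a=\|A\|_\kappa\le\mu/8$, and put $U=\prod_Je^{A_J}$ in any fixed order. Then*
$$U^{-1}XU=X+\Theta_1X=X+[X,A]+\Theta_2X,\qquad\|\Theta_jX\|_{\kappa-\mu}\le C\mu^{-5}a^j\|X\|_\kappa.$$
*The maps $\Theta_j$ preserve Hermiticity and send $X_I$ to terms on intervals containing $I$.*

*Proof.* Conjugation by $e^{A_J}$ fixes $X_I$ if $I\cap J=\emptyset$. Otherwise it adds the terms $(-\mathrm{ad}A_J)^nX_I/n!$ with $n\ge1$, which we place on $I\cup J$. Their norms are at most $(2|A_J|_s)^n|X_I|_s$.

After all factors have acted, a term is specified by $I$, a set of intervals $J$, and their multiplicities $n$. Its support $K$ obeys $d(K)\le d(I)+\sum d(J)$. Give each factor of $A$ an extra weight $\beta=\mu/8a\ge1$. The weighted sum over all choices inside $K$ is at most
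$$\prod_{J\subset K}\left(1+4\beta e^{\kappa d(J)}|A_J|_s\right)\le e^{\mu|K|/2}.$$
Let $\Theta_jX$ collect the terms of order at least $j$ in $A$. Summing over $I\subset K$,
$$e^{\kappa d(K)}|(\Theta_jX)_K|_s\le\beta^{-j}e^{\mu|K|/2}|K|\,\|X\|_\kappa.$$
Now apply (14). ∎

### B. The iteration

For $\rho$ a negative power of two, tile $[-1,1]^L$ by cubes of half-side $\rho$, which we call their *size*. For such a cube $Q$, let $Q^+$ be the concentric polydisc of radius $4\rho$. Write $\partial_i=\partial/\partial h_i$.

**Proposition 4.** *Let $Q_0$ have size $\rho_0$, smaller than an absolute constant. Let $D^0$ and $V^0$ be Hermitian expansions on $Q_0^+$, with $D^0$ diagonal. Assume:*

*(a) $\|D^0\|_2\le\rho_0^{-s}$, $D^0_J=0$ for $|J|>s\ln(1/\rho_0)$, and $\sum_{J\ni i}\|\partial_iD_J^0\|\le\rho_0^{-s}$ on $Q_0^+$ for all $i$.*

*(b) For any $\sigma\ne\sigma'$ there is a site $i$ with $|\partial_i(D^0(\sigma')-D^0(\sigma))|\ge\rho_0^s$ throughout $Q_0$.*

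*(c) $\|V^0\|_2\le\rho_0^{1/5}$.*

*Then for a fraction at least $\exp(-5\rho_0^{1/4}L)$ of the points $h\in Q_0$, a unitary $U$ brings $D^0+V^0$ to a diagonal form $D$. At these points,*
$$\|D\|_1\le\|D^0\|_2+1,\qquad\|U^\dagger XU\|_1\le2\|X\|_2$$
*for every expansion $X$ on $Q_0^+$, with the left sides evaluated at $h$. Each $X_I$ is sent to terms on intervals containing $I$.*

*Proof.* Let $\rho_{k+1}$ be the largest power of two not exceeding $\rho_k^{3/2}$, and put $\kappa_k=1+2^{-k}$. Let $Q_k$ be the cube of size $\rho_k$ containing $h$. Suppose that on $Q_k^+$ we have reached $D^k+V^k$, where
$$D^k=D^0+\sum_{j<k}\operatorname{diag}V^j,\qquad\|V^j\|_{\kappa_j}\le\rho_j^{1/5}\ \text{ on }Q_j^+\quad(j\le k).$$
Drop the index $k$ and set
$$\mu=2^{-k-1},\quad\delta=\rho^{7/5},\quad R=\rho^{-2s},\quad b=\lceil5s\ln(1/\rho)\rceil.$$
For small $\rho_0$ we have $\mu\ge\rho^s$, $2b\le R$ and $\|D\|_\kappa\le2\rho^{-s}$.

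*Moves.* Take the off-diagonal entries of the $V_I$ with $|I|\le R$. Enlarge $I$ by $b$ sites on each side, within the chain, to an interval $I^+$. Resolve the identity on the added sites into configurations. This produces terms $v_\xi E_\xi$, where $E_\xi=|\sigma'\rangle\langle\sigma|$ acts on $I^+$ and $\sigma,\sigma'$ differ only in $I$. We call these terms moves. Their weights $w_\xi=e^{\kappa d(I^+)}\sup_{Q^+}|v_\xi|^s$ satisfy
$$\sum_{\xi:\,I^+\ni i}w_\xi\le(2b+1)(2e^2)^{2b}\rho^{1/5}\le\rho^{1/5-30s}.\tag{15}$$

The frequency of a move is $\Delta_\xi=\sum_{J\subset I^+}[D_J(\sigma')-D_J(\sigma)]$. By (a), this includes the full contribution of $D^0$. Cauchy's estimate on each $Q_j^+$ gives, on $Q^+$,
$$\sum_{J\ni i}\|\partial_i(D-D^0)_J\|\le\sum_{j<k}\rho_j^{1/(5s)-1}\le\rho_0.$$
Thus $|\partial_i\Delta_\xi|\le4\rho^{-s}$ on $Q^+$ for all $i$. By (b), there is one $i$ with $|\partial_i\Delta_\xi|\ge\rho^s/2$ throughout $Q$.

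*Revealing the next cube.* Given $Q$, choose $Q'=Q_{k+1}$ uniformly. Call $\xi$ resonant if $|\Delta_\xi|<\delta$ at the center of $Q'$. On $Q'^+$, the frequency differs from its central value by at most $32R\rho^{3/2-s}\le\delta/2$. Resonance therefore requires $|\Delta_\xi(h)|\le3\delta/2$. Integrating over the coordinate supplied by (b), this has probability at most $3\rho^{2/5-s}$.

The weights $w_\xi$ were fixed before $Q'$ was chosen. By (15) and Markov's inequality, the condition
$$\sum_{\xi\text{ resonant}:\,I^+\ni i}w_\xi\le\rho^{1/3}\tag{16}$$
fails with probability at most $3\rho^{4/15-31s}\le\rho^{1/4}$. It depends only on the coordinates of $Q'$ within distance $2R$ of $i$. By the local lemma, (16) holds at all sites with probability at least $(1-2\rho^{1/4})^L$. We keep only such cubes $Q'$ and work on $Q'^+$.

*Removing nonresonant moves.* We have
$$[D,E_\xi]=\Big(\Delta_\xi+\sum_JY_J\Big)E_\xi.$$
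Here $J$ meets $I$ and is not contained in $I^+$, and $Y_J=D_J(\sigma',\cdot)-D_J(\sigma,\cdot)$ is diagonal on $J\setminus I^+$. Every such $J$ has $d(J)>b$, so
$$\sum_Je^{\kappa d(J)}|Y_J|_s\le2R\|D\|_\kappa\le4\rho^{-3s},\qquad\sum_J|Y_J|_s\le4\rho^{2s}.\tag{17}$$
Define
$$A=-\sum_{\xi\text{ nonresonant}}v_\xi\sum_{n\ge0}\frac{(-1)^n}{\Delta_\xi^{n+1}}\sum_{J_1,\dots,J_n}Y_{J_1}\cdots Y_{J_n}E_\xi,$$
placing each term on $K=I^+\cup J_1\cup\dots\cup J_n$. Then $[D,A]$ cancels the nonresonant moves exactly. Reversing a move changes the signs of $\Delta_\xi$ and $Y_J$, so $A$ is anti-Hermitian.

At most two of the $J_j$ determine the endpoints of $K$. This observation also underlies the triads of Ref. [11]. For $n\ge1$ it gives
$$e^{\kappa[d(K)-d(I^+)]}\le\sum_je^{\kappa d(J_j)}+\sum_{j\ne j'}e^{\kappa d(J_j)+\kappa d(J_{j'})}.$$
Nonresonance gives $|\Delta_\xi|^{-s}\le2\rho^{-7s/5}$. Multiplied by this factor, the two sums in (17) are at most $y=8\rho^{-22s/5}$ and $1/2$, respectively. The series therefore converges, and the terms generated by $\xi$ have total weight at most
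$$2\rho^{-7s/5}w_\xi\Big[1+\sum_{n\ge1}\big(ny\,2^{1-n}+n^2y^22^{2-n}\big)\Big]\le C\rho^{-11s}w_\xi.$$
By (15), $e^{\kappa d(K)}|A_K|_s\le C|K|\rho^{1/5-41s}$. Equation (14) then gives $\|A\|_{\kappa-\mu/2}\le\rho^{0.19}$.

*The new Hamiltonian.* Apply Lemma 3 with loss $\mu/2$, and move $\operatorname{diag}V$ into $D$. The new perturbation consists of the resonant moves, the off-diagonal terms with $|I|>R$, and $\Theta_2D+\Theta_1V$. Hence
$$\|V^{k+1}\|_{\kappa_{k+1}}\le\rho^{1/3}+e^{-\mu(R-1)}+C\rho^{0.38-6s}\le\rho_{k+1}^{1/5}.$$
This closes the induction.

The surviving fraction is at least $\prod_k(1-2\rho_k^{1/4})^L\ge\exp(-5\rho_0^{1/4}L)$. At surviving points the rotations converge and $V^k\to0$. Each step changes an expansion by at most $C\rho_k^{0.18}$ times its norm, which gives the stated bounds. ∎

## V. Griffiths Regions with Resonant Spots

It remains to reach the hypotheses of Proposition 4 at a very small cost in probability. Put $\lambda=\ln(1/\gamma)$ and
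$$p=\Big\lceil\frac{\ln\lambda}{40}\Big\rceil,\quad\nu=4p+8,\quad n=2^\nu,\quad M=(5p+13)n^3,\quad N=\frac{10M}{s^2},\quad\ell_*=5N\nu.$$
Since $12\ln2/40<0.21$, we have $N=O(\lambda^{0.21})$. We write $a\lesssim b$ for $a\le e^{CN^3}b$. The factor $e^{CN^3}$ is $\gamma^{-o(1)}$, and $\gamma$ is taken small throughout.

### A. Resonant spots

We classify resonances by their linear span, as in Nekhoroshev's theory [18]. Reveal a *coarse cube* of size $\bar\rho\in(\gamma^{1/2}/2,\gamma^{1/2}]$, with center $\bar h$. A nonzero vector $m\in\{0,\pm1\}^L$ is *resonant* if it is supported within $N$ consecutive sites and $|m\cdot\bar h|\le\gamma^{1/4}$. The sites of its support are also called resonant.

We require that no window of at most $\ell_*$ consecutive sites support $\nu$ linearly independent resonant vectors. Resonance implies $|m\cdot h|\le2\gamma^{1/4}$. Any $\nu$ independent integer vectors have a minor of modulus at least one, so they are all resonant with probability at most $(2\gamma^{1/4})^\nu$. A given window thus fails with probability at most
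$$(\ell_*3^N)^\nu(2\gamma^{1/4})^\nu\le\gamma^{p+1}.$$
By the local lemma, the requirement holds with probability at least $(1-2\gamma^{p+1})^L$. Fix such a coarse cube.

A *spot* $B$ is a connected component of the set of sites within distance $N$ of a resonant site. Every spot has at most $\ell_*$ sites. Otherwise it would contain $\nu$ consecutive blocks of $5N$ sites, each supporting a resonant vector, contrary to the requirement.

The resonant vectors in $B$ therefore span a space $\mathcal R_B$ of dimension less than $\nu$. Two configurations on $B$ belong to the same *class* if their difference lies in $\mathcal R_B$. A class has at most $n=2^\nu$ members, because $\dim\mathcal R_B$ suitable coordinates determine a member.

### B. Rotations to finite order

Let $\mathcal P$ be the polydisc of radius $\gamma^{1/4}/(2N)$ about $\bar h$, and let $\kappa_*=s\lambda/4$. We construct Hamiltonians $H_0+G^j+\tilde V^j$ on $\mathcal P$, starting from $G^0=0$ and $\tilde V^0=\gamma\sum T_i$. Put $v_j=\|\tilde V^j\|_{\kappa_*-j}$, so that $v_0\le32\gamma^{3s/4}$.

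Consider an off-diagonal entry $v|\sigma'\rangle\langle\sigma|$ of $\tilde V^j_I$, with $|I|\le N$ and $m=(\sigma'-\sigma)/2$ nonresonant. We remove it with the generator $-v|\sigma'\rangle\langle\sigma|/(2m\cdot h)$, whose denominator has modulus at least $\gamma^{1/4}$ on $\mathcal P$. All other entries of $\tilde V^j$ are added to $G^j$.

The total generator has norm at most $\gamma^{-s/4}v_j$. Lemma 3 with $\mu=1$ gives $\tilde V^{j+1}=\Theta_2H_0+\Theta_1(G^j+\tilde V^j)$. Inductively,
$$v_{j+1}\le C\Big(\gamma^{-s/2}v_j^2+\gamma^{-s/4}v_j\sum_{j'\le j}v_{j'}\Big)\le\gamma^{s/5}v_j.$$

Stop after $N$ steps and move the terms of $G^N$ with $|I|>N$ into the remainder. Put $\bar\kappa=s\lambda/40$, so that $\kappa_*-N-\bar\kappa\ge s\lambda/5$. We obtain $H_0+G+\tilde V$ with
$$\|G\|_{\bar\kappa}\le64\gamma^{3s/4},\qquad\|\tilde V\|_{\bar\kappa}\le2\gamma^{sN/5}.\tag{18}$$
All terms of $G$ have $|I|\le N$, and their off-diagonal entries correspond to resonant vectors. On the concentric polydisc of half the radius, Cauchy's estimate gives
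$$\sum_{I\ni i}\|G_I\|\lesssim\gamma^{3/4},\qquad\sum_{I\ni i}\|\partial_iG_I\|\lesssim\gamma^{1/2}.\tag{19}$$

### C. Diagonalizing the spots

Following Imbrie [7], we diagonalize the spots exactly. Let $H_B$ consist of $\sum_{i\in B}h_iZ_i$ and those $G_I$ for which $I$ contains a resonant site of $B$. It acts on $B$, depends only on the fields in $B$, and is block diagonal with one block per class. The $G_I$ assigned to no spot are diagonal and involve only nonresonant sites.

The next lemma takes the place of an assumption on level statistics. It is proved in the Appendix.

**Lemma 5.** *Outside a fraction $\gamma^{p+1}$ of the coarse cube, any two eigenvalues in the same block of $H_B$ satisfy*
$$|E_a-E_b|\ge\gamma^M,\qquad\max_{i\in B}|\partial_i(E_a-E_b)|\ge\gamma^M.\tag{20}$$

Reveal a cube $Q_0$ of size $\rho_0\in(\gamma^{2M/s}/2,\gamma^{2M/s}]$. The spots are disjoint. Hence, with conditional probability at least $(1-\gamma^{p+1})^L$, this cube contains a point $h^*$ where (20) holds for all spots.

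On the polydisc of radius $\gamma^{M+1}$ about $h^*$, which contains $Q_0^+$, each $H_B$ changes by $o(\gamma^M)$. The eigenvalues and spectral projections $P_a(h)$ of each block are therefore holomorphic there. If $\psi_a$ are unit eigenvectors at $h^*$, the vectors
$$P_a(h)\psi_a\big/\langle\psi_a|P_a(h)|\psi_a\rangle^{1/2}$$
form the columns of a holomorphic matrix $U_B$. It diagonalizes $H_B$, is unitary at real fields, and obeys $\|U_B^{\pm1}\|\le2$. We label the columns so that $U_B$ preserves classes. It then commutes with $Z_i$ at nonresonant sites, and so with the unassigned $G_I$.

Conjugation by $\prod_BU_B$ thus turns $H_0+G$ into a diagonal $D^0$, and $\tilde V$ into some $V^0$. We check the hypotheses of Proposition 4, noting that $\gamma^{2M}/2\le\rho_0^s\le\gamma^{2M}$.

*Hypothesis (a).* The terms of $D^0$ have at most $\ell_*$ sites, and $\|D^0\|_2\lesssim1$. By Cauchy's estimate, their first and second derivatives on $Q_0^+$ are $\lesssim\gamma^{-M-1}$ and $\lesssim\gamma^{-2M-2}$, respectively. This gives (a).

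*Hypothesis (c).* A term on $I$ grows by at most $2\ell_*$ sites. It meets at most $|I|$ spots, and $|U_B^{\pm1}|_s\le e^{2\ell_*}$. Since $\bar\kappa\ge2+4\ell_*$, the conjugate $X'$ of any expansion $X$ obeys
$$\|X'\|_2\lesssim\|X\|_{\bar\kappa}.\tag{21}$$
By (18), $\|V^0\|_2\lesssim\gamma^{2M/s}\le2\rho_0$, which gives (c).

*Hypothesis (b).* Let $\Delta=D^0(\sigma')-D^0(\sigma)$. We evaluate its gradient at $h^*$ in three cases.

1. The configurations differ at a site $i$ outside all spots. Then $|\partial_i\Delta|\ge1$ by (19).

2. They lie in different classes of some spot $B$. Let $v$ be the unit vector along the component of $\sigma'_B-\sigma_B$ orthogonal to $\mathcal R_B$. The square of $v\cdot(\sigma'_B-\sigma_B)$ is a ratio of positive integer Gram determinants. By Hadamard's inequality the denominator is at most $N^\nu$. Since $\sum v_iZ_i$ is constant on each class, the Hellmann–Feynman formula and (19) give $|v\cdot\nabla\Delta|\ge N^{-\nu/2}/2$.

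3. Neither case holds. The configurations then agree at all nonresonant sites, so $\Delta$ is a sum of level differences within blocks of disjoint spots. Apply (20) to a spot where they differ.

In each case some $|\partial_i\Delta(h^*)|\ge\gamma^M$. This derivative depends on at most $2\ell_*$ fields, so it varies over $Q_0$ by $\lesssim\rho_0\gamma^{-2M-2}$. This proves (b).

### D. Proof of Theorem 1

The choice of the coarse cube, the choice of $Q_0$ and Proposition 4 all succeed with probability at least
$$(1-2\gamma^{p+1})^L(1-\gamma^{p+1})^Le^{-5\rho_0^{1/4}L}\ge e^{-\gamma^pL}\ge e^{-\epsilon L}.$$
Let $U$ be the product of all rotations. The final diagonal Hamiltonian has $\|D\|_1\lesssim1$.

A one-site operator $O$ of unit norm starts with $\|O\|_{\kappa_*}\le4$. Each of the $N$ initial rotations at most doubles this norm. Equation (21) and Proposition 4 then give $\|U^\dagger OU\|_1\lesssim1$, and every term contains the original site. Finally,
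$$\sum_{I\ni i}e^{|I|}\|X_I\|\le e\,\|X\|_1^{1/s}$$
for any expansion $X$. This yields (4). ∎

## VI. Discussion and Open Questions

### A. Finite or infinite exponent

Theorem 2 is one-sided. It proves neither thermalization nor localization, and it is compatible with $z=\infty$. If a thermalizing phase extends to arbitrarily strong disorder, its exponent must outgrow every power of $W$. In particular, $1/z$ is not set by the density of resonances at any fixed order.

### B. The size of the bound

The double logarithm comes from Lemma 5. A spot with $\nu$ independent resonances needs perturbation theory to order $N=e^{O(\nu)}$, while our rotations use $N$ below a power of $\ln W$. A better bound on level splittings within a block would improve (1).

### C. Moderate disorder

Our threshold $W_0$ is enormous, and we make no claim about the disorder strengths simulated in Ref. [1]. We also keep $J_z$ fixed, whereas Ref. [11] allows Ising couplings of order $W$. The existence of a diffusive phase at weak disorder remains open.

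## Appendix: Level splittings within a spot

We prove Lemma 5. Discriminants and Cartan-type estimates were used for level spacings in Ref. [19]. Here we also need to separate the slopes of the levels.

Fix a block of dimension $2\le k\le n$. Let $u=(2^{-1},2^{-2},\dots)$ on $B$, so that $|u\cdot(\sigma-\sigma')|\ge2^{1-\ell_*}$ for distinct configurations. Take a real $h$ with $|h_i-\bar h_i|\le2\bar\rho$, and put $t_0=\gamma^{1/4}/(4N)$. Let $\mathsf H(t)$ be the block at fields $h+tu$. On the disc $|t-\mathrm i\bar\rho|\le t_0$, Eq. (19) applies and gives $\|\mathsf H\|\le3\ell_*$ and $\|\mathsf H'\|\le2$.

Let $\chi(E,t)=\det(E-\mathsf H(t))$, with roots $E_a$ and partial derivatives $\chi_E,\chi_t$. Define
$$F(t)=\prod_{a\ne b}(E_a-E_b)\left[\chi_t(E_a)\chi_E(E_b)-\chi_t(E_b)\chi_E(E_a)\right].$$
It is symmetric in the roots and therefore holomorphic. When the roots are simple, the bracket equals $(E_b'-E_a')\chi_E(E_a)\chi_E(E_b)$. With $F_*=e^{C\ell_*n^3}$ we have $|F|\le F_*$ on the disc. At real $t$ with $F\ne0$ we have $|E_a'|\le2$, and hence
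$$|F|/F_*\le\min_{a\ne b}\min\{|E_a-E_b|,\,|E_a'-E_b'|\}.\tag{A1}$$

At $t=\mathrm i\bar\rho$, the field term separates the diagonal entries by at least $2^{1-\ell_*}\bar\rho$. By (19), the rest of the matrix is smaller than this by a factor $\lesssim\gamma^{1/4}$. The eigenvalues are thus separated by $2^{-\ell_*}\bar\rho$, and the spectral projections are within $\lesssim\gamma^{1/4}$ of the coordinate projections. The slopes $E_a'=\operatorname{Tr}(P_a\mathsf H')$ are then separated by $2^{-\ell_*}$.

Since $\chi_E(E_a)=\prod_{c\ne a}(E_a-E_c)$, the product $F$ contains $k(k-1)(2k-1)\le2n^3-2$ eigenvalue differences. The function $f(y)=F(\mathrm i\bar\rho+t_0y)/F_*$ therefore satisfies
$$|f|\le1\ \text{ on }|y|\le1,\qquad|f(0)|\ge\gamma^{n^3}.$$

Write $f=\mathsf Bg$, where $\mathsf B$ is the Blaschke product of the zeros in $|y|\le\gamma^{1/5}$. The maximum principle gives $|g|\le1$. Thus $|\mathsf B(0)|\ge\gamma^{n^3}$, and there are at most $5n^3$ such zeros. Harnack's inequality for $-\ln|g|$ gives $|g|\ge\gamma^{3n^3}$ on $|y|\le\gamma^{1/5}/2$. In this smaller disc, at distance at least $2\gamma^{p+2}$ from those zeros,
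$$|f|\ge\gamma^{3n^3+5n^3(p+2)}=\gamma^M.$$

The real segment $|t|\le2\bar\rho$ lies in the smaller disc. By (A1) and $\sum u_i<1$, the bounds (20) hold on it except on a set of length at most $20n^3\gamma^{p+2}t_0$.

Such segments cover the coarse cube as $h$ varies with its first coordinate in $B$ fixed at the center. By Fubini's theorem and a sum over at most $2^{\ell_*}$ blocks, the exceptional fraction is $\lesssim\gamma^{p+2}t_0/\bar\rho\lesssim\gamma^{p+7/4}$. For small $\gamma$ it is below $\gamma^{p+1}$. ∎
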